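\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\usepackage{cleveref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\crefname{construction}{Construction}{Constructions}
\crefname{convention}{Convention}{Conventions}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
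\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}

\title[$\delta$-regularity of the Hitchin fibration]{$\delta$-regularity of the Hitchin fibration\\ in tame and wild characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hitchin fibration of a reductive group is $\delta$-regular over its anisotropic locus in every very good characteristic $p\geq 5$. The Higgs field may take values in the canonical bundle or in any line bundle of larger degree, and $p$ may divide the order of the Weyl group. As an application, we obtain the Severi inequality and a full support theorem for generically \'etale spectral curves of arbitrary rank in characteristic $p\geq 5$.
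\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The motivation}

A smooth commutative group scheme over a variety is called \textit{$\delta$-regular} if, for every $\delta$, the locus where the affine part of the fibre has dimension at least $\delta$ has codimension at least $\delta$. This is the main hypothesis of Ng\^o's support theorem, on which his proof of the fundamental lemma rests \cite{Ngo10}. The example that the notion was made for is the group of symmetries of the Hitchin fibration. For $\GL_n$ the condition is the \textit{Severi inequality} for spectral curves, which also enters the support theorem of Chaudouard and Laumon \cite{CL16}.

In characteristic zero $\delta$-regularity follows from a tangent space computation, and it holds for Lagrangian fibrations in general \cite{Ngo11}. In positive characteristic, where the support theorem is applied, the question was left open in \cite{Ngo10}. There $p$ is larger than twice the Coxeter number, and the inequality is deduced from the local results of Goresky, Kottwitz and MacPherson \cite{GKM09} when the degree of the twisting line bundle is large in terms of $\delta$ \cite[Proposition 5.7.2]{Ngo10}. For spectral curves over $\mathbb{P}^1$ one also has Tyomkin's dimension bound for curves on toric surfaces \cite{Tyo13}.

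There are two difficulties. The first is that the tangent space computation fails. For instance, the curves
\begin{equation}\label{eqCusp}
y^2=x^p-\beta
\end{equation}
are rational for all $\beta$, but the derivative of $y\,dx$ with respect to $\beta$ has a pole of order $p-1$ at the point of the normalization above the cusp. A symplectic form does not help: there are unirational K3 surfaces \cite{Shi77}, and the moving rational curves on them give Lagrangian fibrations that are not $\delta$-regular. The second difficulty appears when $p$ divides the order of the Weyl group. Cameral covers can then be wildly ramified, and their local structure has continuous moduli. The goal of this paper is to overcome both.

\subsection{Content of the paper}

Let $k$ be an algebraically closed field of characteristic $p\geq 5$, and let $C$ be a smooth projective connected curve over $k$ of genus $g$, with canonical bundle $K$. Let $G$ be a connected reductive group for which $p$ is very good, or a general linear group of any rank. We write $W$ for its Weyl group and $X$ for the rational cocharacter space of a maximal torus. For a line bundle $L$ on $C$, let $\cA$ be the Hitchin base and $\cA^{\heartsuit}\subset \cA$ its generically regular semisimple locus. A geometric point $a$ of $\cA^{\heartsuit}$ has an invariant $\delta(a)$ and a monodromy group $\Gamma_a\subset W$, see \Cref{ss:Cameral}. It is \textit{anisotropic} if $X^{\Gamma_a}=X^W$.

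\begin{theorem}[\Cref{TheoMain}]\label{TheoIntro}
Let $Z\subset \cA^{\heartsuit}$ be an irreducible subvariety with geometric generic point $a$.
\begin{enumerate}
\item If $L=K$ and $g\geq 2$, then
\[
\codim_{\cA} Z\geq \delta(a)-(\dim X^{\Gamma_a}-\dim X^W).
\]
\item If $\deg L\geq \max(2g-1,0)$, then $\codim_{\cA} Z\geq \delta(a)$.
\end{enumerate}
In both cases the Hitchin fibration is $\delta$-regular over the anisotropic locus.
\end{theorem}

The same holds for quasi-split forms of $G$ over $C$, see \Cref{RemarkQuasiSplit}. For the general linear group we get the following statement, in which there is no relation between the rank and the characteristic.

\begin{theorem}[\Cref{CoroSeveri}]
Let $g\geq 2$ and $n\geq 1$. An irreducible family of spectral curves of rank $n$ in $T^*C$, whose generic member is generically \'etale over $C$, has dimension at most the geometric genus of that member.
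\end{theorem}

This implies a full support theorem for compactified Jacobians of such curves, see \Cref{CoroSupport}.

Let us describe the proof. The upper bound for $\dim Z$ that we want is the sum of a global term and of half the Artin conductors of the branch points of the cameral cover. We call a branch point \textit{simple} if its conductor is $1$. We show that any other branch point, together with the cover of the formal disc around it, depends on a number of parameters which is at most half of its conductor. We can therefore afford to make all these parameters constant, by adding them to the ground field.

A simple branch point depends on one parameter, but may only be counted with weight $1/2$. To gain this factor we map the generic tangent space of $Z$ to a nondegenerate quadratic space, in such a way that the residue theorem makes the image isotropic. A simple branch point adds at most one dimension to this space, whatever the order of the pole as in \eqref{eqCusp}. The quadratic form depends on a section of $L^{2}\otimes K^{-1}$, and we make it nondegenerate by moving this section in a pencil.

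\begin{remark}
Quadratic forms defined by residues, for which global sections are isotropic, were used by Mumford in his work on theta characteristics \cite{Mum71}. If the cover is constant, $G=\GL_n$ and $L=K$, our estimate reduces to Clifford's inequality for the pullback of $K$. The count of local parameters in \Cref{LemmaKrasner} is a geometric form of the count of extensions of a local field due to Krasner and Serre \cite{Kra66,Ser78}.
\end{remark}

\subsection{Overview}

In \Cref{ss:Groups} we fix the class of groups that we work with, and in \Cref{ss:Cameral} we recall cameral covers and the invariant $\delta$. In \Cref{ss:LocalModuli} we bound the number of parameters of a wildly ramified cover of the formal disc. The pencil is chosen in \Cref{ss:Pencil}.

In \Cref{ss:Derivatives} we compute the poles of the tangent vectors of a family of cameral covers. We prove the key estimate in \Cref{ss:Simple} and the main theorem in \Cref{ss:General}. Spectral curves are treated in \Cref{ss:Spectral}.

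\subsection{Conventions}

Throughout the paper $k$ is algebraically closed of characteristic $p\geq 5$; we make no claim in characteristics $2$ and $3$. We fix a line bundle $L$ on $C$ such that either
\begin{equation}\label{eqHypL}
L=K \mbox{ and } g\geq 2, \qquad \mbox{or} \qquad \deg L\geq \max(2g-1,0).
\end{equation}
Thus $h^1(L)=1$ in the first case and $h^1(L)=0$ in the second. We write $\chi(L)=\deg L+1-g$. For a field $F\supset k$ we let $C_F$ be the base change of $C$, and we keep the same notation for line bundles on $C$ and for their pullbacks to $C_F$. Our reference for ramification groups and conductors is \cite[Chapters IV and VI]{Ser79}.

\section{Preliminaries}\label{s:Preliminaries}

In this section we set up the notation for the Hitchin base, and we prove the local result that will take care of wild ramification.

\subsection{Reductive groups}\label{ss:Groups}

\begin{convention}\label{ConventionGroup}
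The group $G$ is a product of general linear groups and of a connected reductive group $G_0$ over $k$ for which $p$ is very good. As $p\geq 5$, this means that $G_0$ has no simple factor of type $A_{n-1}$ with $p\mid n$, and none of type $E_8$ if $p=5$. We let $T\subset G$ be a maximal torus, $r$ its dimension, $\Phi$ the set of roots and $W$ the Weyl group. We put $X=X_*(T)\otimes \Q$ and $\ft=X_*(T)\otimes k$.
\end{convention}

We use the following standard facts. They are elementary for general linear groups, and for $G_0$ we refer to \cite{Dem73,Ste75,Jan04}.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The ring $k[\Lie G]^G=k[\ft]^W$ is a polynomial ring on homogeneous generators $f_1,\ldots,f_r$, whose degrees $d_1,\ldots,d_r$ are the same as in characteristic zero. In particular, $\sum_i(d_i-1)=|\Phi|/2$, and exactly $\dim X^W$ of the $d_i$ are equal to $1$.

\item\label{G2} There is a nondegenerate $W$-invariant symmetric bilinear form $\langle-,-\rangle$ on $\ft$.

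\item\label{G3} The differentials of the roots in a base of $\Phi$ are linearly independent on $\ft$. For $h\in \ft$, the roots $\alpha$ with $d\alpha(h)=0$ form the root system of a Levi subgroup, and its Weyl group is the stabilizer of $h$ in $W$.
\end{enumerate}

\begin{lemma}\label{LemmaInvariants}
For every subgroup $\Gamma\subset W$ we have $\ft^{\Gamma}=X_*(T)^{\Gamma}\otimes k$. In particular, $\dim \ft^{\Gamma}=\dim X^{\Gamma}$.
\end{lemma}
\begin{proof}
The sublattice $X_*(T)^{\Gamma}$ is saturated, so $X_*(T)^{\Gamma}\otimes k$ is a subspace of $\ft^{\Gamma}$ of dimension $\dim X^{\Gamma}$. Choose $h\in \ft^{\Gamma}$ outside all root hyperplanes that do not contain $\ft^{\Gamma}$. Let $\Phi'$ be the system of roots vanishing on $h$, and let $W'$ be its Weyl group. By \ref{G3} we have $\Gamma\subset W'$. Since the roots of $\Phi'$ vanish on $\ft^{\Gamma}$, \ref{G3} also gives
\[
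\dim \ft^{\Gamma}\leq r-\operatorname{rank}\Phi'=\dim X^{W'}\leq \dim X^{\Gamma}. \qedhere
\]
\end{proof}

\subsection{Cameral covers and the invariant \texorpdfstring{$\delta$}{delta}}\label{ss:Cameral}

The \textit{Hitchin base} is the affine space $\cA=\bigoplus_{i=1}^r H^0(C,L^{d_i})$. By \ref{G1} and the Riemann--Roch theorem,
\begin{equation}\label{eqDimBase}
\dim \cA\geq r\chi(L)+\tfrac{1}{2}|\Phi|\deg L+h^1(L)\dim X^W.
\end{equation}
The product $\prod_{\alpha\in \Phi}d\alpha$ is a polynomial in the $f_i$. Evaluating it at a point $a=(a_i)$ of $\cA$ gives a section $\Delta(a)$ of $L^{|\Phi|}$. We let $\cA^{\heartsuit}$ be the open subset where $\Delta(a)\neq 0$.

\begin{construction}\label{ConstructionCameral}
Let $F\supset k$ be a separably closed field and let $a\in \cA^{\heartsuit}(F)$. The \textit{cameral curve} of $a$ is the closed subscheme of the total space of $\ft\otimes L$ over $C_F$ given by the equations $f_i=a_i$. It is finite over $C_F$, and by \ref{G3} its generic fibre is a $W$-torsor. Choose a point of the generic fibre, and let $\Gamma=\Gamma_a\subset W$ be its stabilizer. Its residue field is a Galois extension of $F(C)$ with group $\Gamma$. We let
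\[
\pi\colon Y\to C_F
\]
be the normalization of $C_F$ in this extension. The map from $Y$ to the cameral curve is a \textit{tautological section}
\[
s\in H^0(Y,\ft\otimes \pi^*L)^{\Gamma}, \qquad f_i(s)=\pi^*a_i.
\]
A closed point of $C_F$ is a \textit{branch point} if the points above it have nontrivial stabilizer in $\Gamma$. The map $\pi$ is \'etale over the complement of the branch points.
\end{construction}

\begin{remark}\label{RemarkBaseChange}
The curve $Y$ is regular, but it need not be smooth over $F$. Let $\Omega$ be an algebraic closure of $F$. The extension $F(Y)/F(C)$ is separable and $\Omega(C)/F(C)$ is purely inseparable, so $F(Y)\otimes_F\Omega$ is a field. Hence $Y$ is geometrically integral and $H^0(Y,\cO_Y)=F$. Moreover, the normalization $\overline{Y}$ of $Y_{\Omega}$ is the curve attached to $a\in \cA^{\heartsuit}(\Omega)$, with the same group $\Gamma$. Valuations extend uniquely along purely inseparable extensions, so the maps $\overline{Y}\to Y$ and $C_{\Omega}\to C_F$ are bijective. The two covers therefore have the same branch points and the same stabilizers.
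\end{remark}

\begin{definition}\label{DefinitionDelta}
Let $\Omega\supset k$ be algebraically closed, let $a\in \cA^{\heartsuit}(\Omega)$ and let $b\in C(\Omega)$. Let $I=I_0\supset I_1\supset\cdots$ be the stabilizer of a point above $b$, with its lower ramification filtration. The \textit{Artin conductor} of $a$ at $b$ is the integer
\[
\Art_b(a)=\codim X^{I}+\Sw(X), \qquad \mbox{where} \quad \Sw(X)=\sum_{j\geq 1}\frac{|I_j|}{|I|}\codim X^{I_j}.
\]
We put $\Art(a)=\sum_b \Art_b(a)$ and
\begin{equation}\label{eqDelta}
\delta(a)=\tfrac{1}{2}\big(|\Phi|\deg L-\Art(a)\big).
\end{equation}
A branch point $b$ is \textit{simple} if $\Art_b(a)=1$.
\end{definition}

At a simple branch point $X^I$ is a hyperplane, so $I$ has order $2$ and is generated by a reflection. At any other branch point we have $\Art_b(a)\geq 2$.

\begin{remark}\label{RemarkNgoDelta}
The proofs only use formula \eqref{eqDelta}, but let us recall why it gives the usual invariant. Let $J_a$ be the regular centralizer of $a$ and let $J_a^{\flat}$ be the N\'eron model of finite type of its generic fibre. Ng\^o's invariant is the length of $\Lie J_a^{\flat}/\Lie J_a$. In the tame case its equality with \eqref{eqDelta} is Bezrukavnikov's formula, see \cite{Bez96} and \cite[\S 4.9]{Ngo10}. In general, the pullbacks to $Y$ of both Lie algebras embed into $\ft\otimes \cO_Y$. For $J_a$ the determinant of the embedding is the product of the positive roots, so the cokernel has length $\frac{1}{2}|I|\operatorname{ord}_b\Delta(a)$ at a point above $b$. For $J_a^{\flat}$ this length is $\frac12|I|\Art_b(a)$, because the base change conductor of a torus is half the Artin conductor of its cocharacter space \cite{CY01}. Subtracting, dividing by $|I|$ and summing over $b$ gives \eqref{eqDelta}.
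\end{remark}

\subsection{Fields of definition of local covers}\label{ss:LocalModuli}

Let $\Omega\supset k$ be an algebraically closed field. Intermediate fields $k\subset k'\subset \Omega$ are assumed to be algebraically closed, and transcendence degrees are taken over $k$.

\begin{definition}
A finite separable extension $E$ of $\Omega((z))$ is \textit{defined over $k'$} if it has a uniformizer $u$ such that $z\in k'[[u]]$.
\end{definition}

\begin{remark}\label{RemarkDefinedOver}
A finite separable extension of $k'((z))$ is generated by a root of an Eisenstein polynomial, and this polynomial is still Eisenstein over $\Omega((z))$. Hence the absolute Galois group of $\Omega((z))$ surjects onto that of $k'((z))$, and $E$ is defined over $k'$ if and only if it is fixed by the kernel. It follows that the property is stable under Galois closures and composita. It also passes from $E$ to any extension of $E$ of degree $m$ prime to $p$, since such an extension is $E(u^{1/m})$.
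\end{remark}

\begin{lemma}\label{LemmaKrasner}
Let $E/\Omega((z))$ be a separable extension of degree $e$ divisible by $p$, and let $\fd$ be the exponent of its different. Then $E$ is defined over a field of transcendence degree at most $\lceil (\fd-e+1)/p\rceil$.
\end{lemma}
\begin{proof}
Choose a uniformizer $u$ and write $z=f(u)$ with $f\in \Omega[[u]]$. Then $f$ has order $e$, and $f'$ has order $\fd\geq e$. Put $N=2\fd+2$. Let $H$ be the variety over $\Omega$ of polynomials $h=h_1u+\cdots+h_{N-1}u^{N-1}$ with $h_1\neq 0$. Consider the morphism
\[
\psi\colon H\to \mathbb{A}_{\Omega}^{N-\fd-1}
\]
sending $h$ to the coefficients of $u^{\fd+1},\ldots,u^{N-1}$ in $f(h(u))$. Its differential at $h=u$ is $\eta\mapsto f'\eta \bmod u^N$, which is surjective. Thus the image of $\psi$ contains a nonempty open set, and so it contains a point with coordinates in $k$. After changing the uniformizer, we may assume that the coefficients of $u^{\fd+1},\ldots,u^{N-1}$ in $f$ lie in $k$.

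For $i\leq \fd$, the coefficient of $u^i$ in $f$ vanishes unless $i\geq e$ and $p\mid i$. There are $\lceil (\fd-e+1)/p\rceil$ such indices. Let $k'$ be the algebraic closure of the field generated over $k$ by the corresponding coefficients, and let $\widetilde{f}\in k'[u]$ be the truncation of $f$ in degrees less than $N$. The element $\widetilde{f}(u)-z$ has valuation at least $N>2\fd$, and $\widetilde{f}'(u)$ has valuation $\fd$. By Hensel's lemma there is $u'\equiv u \bmod u^{N-\fd}$ with $\widetilde{f}(u')=z$. This is the uniformizer that we need.
\end{proof}

\begin{proposition}\label{PropLocalModuli}
Let $E/\Omega((z))$ be a Galois extension with group $I\subset W$. Suppose that the Artin conductor $c=\codim X^I+\Sw(X)$ is at least $2$. Then $E$ is defined over a field of transcendence degree at most $c/2-1$.
\end{proposition}
\begin{proof}
Let $P=I_1$; this is the unique Sylow $p$-subgroup of $I$. If $P$ is trivial then $E$ is defined over $k$, so we assume that $P\neq 1$.

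We first construct a finite $I$-set $S$ with the following property:
\begin{itemize}
\item[$(*)$] $P$ acts faithfully on $S$, and $\Q[S]/\Q[S]^P$ embeds into $X$ as a representation of $P$.
\end{itemize}
Write $W=\prod_i W_i$ and $X=X^W\oplus \bigoplus_i X_i$, where $X_i$ is the reflection representation of the irreducible Weyl group $W_i$. Let $P^{(i)}\subset I^{(i)}$ be the images of $P$ and $I$ in $W_i$. It suffices to construct a set $S_i$ with the analogous property for $(I^{(i)},P^{(i)},X_i)$, and to take the disjoint union. If $P^{(i)}=1$ we take $S_i=\emptyset$. Otherwise we argue by type.
\begin{itemize}
\item In type $A_{n-1}$ we take $S_i=\{1,\ldots,n\}$.

\item In types $B_n$, $C_n$ and $D_n$ the group $W_i$ acts on $X_i=\Q^n$ by signed permutations, and we take for $S_i$ the set of coordinate axes. As $p$ is odd, $P^{(i)}$ acts faithfully on $S_i$ and its subgroups have no character of order $2$. Hence $X_i\cong \Q[S_i]$ as representations of $P^{(i)}$.

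\item In the exceptional types $p^2$ does not divide $|W_i|$, since $p\geq 5$ and the case $(E_8,5)$ is excluded. So $P^{(i)}$ has order $p$, and it has a complement $H$ in $I^{(i)}$. We take $S_i=I^{(i)}/H$, on which $P^{(i)}$ acts simply transitively. The quotient of $\Q[S_i]$ by its invariants is the only nontrivial irreducible rational representation of $P^{(i)}$, so it occurs in $X_i$.
\end{itemize}

An $I$-orbit $O\subset S$ corresponds to a subextension $E_O$ of degree $|O|$. Let $\fd_O$ be the exponent of its different. By the conductor--discriminant formula, $w_O:=\fd_O-|O|+1$ is the Swan conductor of $\Q[O]$. Since $P$ is a normal Sylow subgroup, it acts nontrivially on $O$ if and only if $p$ divides $|O|$, and in that case $\Q[O]^P$ has codimension at least $p-1\geq 4$. Let $\nu\geq 1$ be the number of orbits of cardinality divisible by $p$. The groups $I_j$ with $j\geq 1$ are contained in $P$, so $(*)$ gives
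\[
\sum_O w_O\leq \Sw(X) \qquad \mbox{and}\qquad 4\nu\leq \codim X^P\leq \codim X^I.
\]

If $p\nmid |O|$ then $E_O$ is defined over $k$. By \Cref{LemmaKrasner}, all the $E_O$ are defined over a field $k'$ with
\[
\trdeg k'\leq \sum_{p\,\mid\, |O|}\Big\lceil \frac{w_O}{p}\Big\rceil\leq \sum_{p\,\mid\,|O|}\frac{w_O+1}{2}\leq \frac{\Sw(X)+\nu}{2}\leq \frac{c-3\nu}{2}\leq \frac{c}{2}-1.
\]
The compositum of the Galois closures of the $E_O$ is the fixed field of the kernel of the action of $I$ on $S$. By $(*)$ this kernel has order prime to $p$. We conclude from \Cref{RemarkDefinedOver} that $E$ is defined over $k'$.
\end{proof}

\subsection{A separable pencil}\label{ss:Pencil}

We put $M=L^{2}\otimes K^{-1}$, so that $\deg M=2\chi(L)$.

\begin{lemma}\label{LemmaPencil}
There are $\omega_0,\omega_1\in H^0(C,M)$ without common zeros such that the morphism $x=\omega_1/\omega_0\colon C\to \mathbb{P}^1$ is finite and separable.
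\end{lemma}
\begin{proof}
By \eqref{eqHypL}, either $M=K$ and $g\geq 2$, or $\deg M\geq \max(2g,2)$. In both cases $M$ is globally generated. We claim that $h^0(M(-2Q))=h^0(M)-2$ for all but finitely many $Q\in C(k)$. For $M=K$ the exceptions are the points with $h^0(\cO(2Q))=2$. These are the ramification points of the hyperelliptic map, if there is one, and that map is separable because $p\neq 2$. In the other case an exception satisfies $M\cong K(2Q)$. This forces $g\geq 1$, and it then holds for only finitely many $Q$.

Hence some section $\omega_1$ has a simple zero at some point $Q$. Choose $\omega_0$ which does not vanish at any zero of $\omega_1$. Then $x$ is a uniformizer at $Q$, so $dx\neq 0$.
\end{proof}

\section{The dimension of a family of cameral covers}\label{s:Dimension}

We now prove the main theorem. We first treat families in which only simple branch points vary, and we then reduce to this case by means of \Cref{PropLocalModuli}.

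\subsection{Derivatives of the tautological section}\label{ss:Derivatives}

Let $Z\subset \cA^{\heartsuit}$ be an irreducible subvariety. Let $F$ be a separable closure of $k(Z)$, let $\Omega$ be an algebraic closure of $F$, and let $a\in \cA^{\heartsuit}(F)$ be the generic point of $Z$. Let $\pi\colon Y\to C_F$, $\Gamma$ and $s$ be as in \Cref{ConstructionCameral}. As $k$ is perfect, the $F$-vector space $\Der_k(F)$ has dimension $\dim Z$.

\begin{definition}
A closed point $v$ of $C_F$ is \textit{constant} if it lies over a closed point of $C$, and \textit{moving} if it lies over the generic point of $C$. A branch point $v$ is \textit{frozen} if it is constant and, for a uniformizer $z\in k(C)$ at $v$, the extension of $\Omega((z))$ given by a point of $\overline{Y}$ above $v$ is defined over $k$.
\end{definition}

A constant simple branch point is frozen, as the corresponding extension is quadratic.

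\begin{construction}\label{ConstructionDerivative}
Let $\xi\in \Der_k(F)$. It acts through the second factor on $\cO_C\otimes_kF$ and on $L\otimes_kF$. In particular, it defines a derivation of $F(C)$ that kills $k(C)$ and preserves all the local rings of $C_F$. This derivation extends uniquely to the separable extension $F(Y)$, and the extension commutes with $\Gamma$. We obtain a $\Gamma$-invariant rational section $\xi s$ of $\ft\otimes \pi^*L$, which depends $F$-linearly on $\xi$.

Let $y\in Y$ be a point above a closed point $v$ of $C_F$. The derivation $\xi$ extends by continuity to $\widehat{\cO}_v$, and from there uniquely to the fraction field of $\widehat{\cO}_y$. By uniqueness this is compatible with the extension to $F(Y)$, so we may compute $\xi s$ in the completion.
\end{construction}

\begin{lemma}\label{LemmaRegular}
The following hold:
\begin{enumerate}
\item The map $\xi\mapsto \xi s$ is injective.
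\item If $v$ is frozen or is not a branch point, then $\xi s$ is regular above $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\xi s=0$ then $\xi$ kills the sections $f_i(s)=\pi^*a_i$, and hence it kills the coordinates of $a$. These generate $k(Z)$, and $F$ is separable algebraic over $k(Z)$, so $\xi=0$. This proves (1).

For (2), note that $L$ has a generator near $v$ which is defined over $k$. It is therefore enough to see that $\xi$ preserves $\widehat{\cO}_y$ for $y$ above $v$. This is clear if $\pi$ is \'etale at $y$. Suppose that $v$ is frozen, so that $\widehat{\cO}_v=F[[z]]$. The field $\Omega((z))$ is the completion of a purely inseparable extension of $F((z))$, so base change identifies the finite separable extensions of these two fields. It follows that $\widehat{\cO}_y=F[[u]]$ with $z\in k[[u]]$. The derivation of $F[[u]]$ which applies $\xi$ to the coefficients kills $z$, so it restricts to $\xi$ on $F[[z]]$. By uniqueness it is the extension of $\xi$.
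\end{proof}

Fix $\omega_0$, $\omega_1$ and $x$ as in \Cref{LemmaPencil}, and for $t\in k$ put
\[
\omega(t)=\omega_1-t\omega_0=(x-t)\omega_0\in H^0(C,M).
\]
For $\xi,\xi'\in \Der_k(F)$ the pairing $\langle \xi s,\xi's\rangle$ is $\Gamma$-invariant, so it is a rational section of $L^2$ on $C_F$. Thus $\langle \xi s,\xi's\rangle/\omega(t)$ is a rational $1$-form on $C_F$. By the residue of such a form at a closed point $v$ we mean its residue at the unique point of $C_{\Omega}$ above $v$.

\begin{lemma}\label{LemmaSimple}
Let $v$ be a moving simple branch point. Either $\xi s$ is regular above $v$ for all $\xi$, or there are an element $\beta_v\in F$ and a nonzero rational function $n_v\in F(t)$, without poles on $k$, such that the following hold:
\begin{enumerate}
\item If $\xi(\beta_v)=0$ then $\xi s$ is regular above $v$.
\item For all $\xi,\xi'\in \Der_k(F)$ and $t\in k$ we have
\[
\Res_v\frac{\langle \xi s,\xi's\rangle}{\omega(t)}=n_v(t)\,\xi(\beta_v)\,\xi'(\beta_v).
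\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $v$ is moving, every nonzero element of $k(C)$ is a unit at $v$, and $x\colon C_F\to \mathbb{P}^1_F$ is \'etale at $v$. As $F$ is separably closed, the image of $v$ is cut out by an irreducible polynomial
\[
\varpi=x^q-\beta,
\]
where $q\geq 1$ is a power of $p$ and $\beta\in F\smallsetminus k$. Then $\varpi$ is a uniformizer at $v$, and the residue field of $v$ is the separably closed field $F[x]/(\varpi)$.

Let $y$ be a point above $v$; by $\Gamma$-invariance it suffices to check regularity at $y$. Its stabilizer is generated by a reflection. All units of $\widehat{\cO}_v$ are squares, so $\widehat{\cO}_y=\widehat{\cO}_v[u]$ with $u^2=\varpi$. Let $\ft=\ft^+\oplus k\tau$ be the decomposition into eigenspaces of the reflection. It is orthogonal, and therefore $\langle\tau,\tau\rangle\neq 0$. Let $\lambda$ be a nonzero rational section of $L$ defined over $k$. Since $s$ is regular and invariant, we can write
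\[
s=(s^++\varphi u\tau)\lambda, \qquad s^+\in \ft^+\otimes \widehat{\cO}_v,\quad \varphi\in \widehat{\cO}_v.
\]
From $\xi(\varpi)=-\xi(\beta)$ we get $\xi(u)=-\xi(\beta)/2u$, and so
\begin{equation}\label{eqDerivative}
\xi s=\Big(\xi(s^+)+\xi(\varphi)u\tau-\frac{\xi(\beta)\varphi}{2u}\tau\Big)\lambda .
\end{equation}
If $\varphi$ is not a unit then it is divisible by $u^2$, and $\xi s$ is regular for all $\xi$. Suppose that $\varphi$ is a unit and put $\beta_v=\beta$. Then (1) is clear from \eqref{eqDerivative}. The same formula gives
\[
\langle \xi s,\xi's\rangle\equiv \xi(\beta)\xi'(\beta)\,\frac{\langle\tau,\tau\rangle\varphi^2}{4\varpi}\,\lambda^2 \mod \widehat{\cO}_v\lambda^2.
\]
Write $\lambda^2/\omega_0=h\,dx$ with $h\in k(C)^{\times}$. The unit $\langle\tau,\tau\rangle\varphi^2h/4$ is congruent modulo $\varpi$ to a nonzero polynomial $R(x)\in F[x]$ of degree less than $q$. Hence (2) holds with
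\[
n_v(t)=\Res_{x=\beta^{1/q}}\frac{R(x)\,dx}{(x-t)(x^q-\beta)}=-\frac{R(t)}{t^q-\beta}.
\]
The last equality is the residue theorem on $\mathbb{P}^1_{\Omega}$: the form is regular at infinity because $\deg R<q$, and its only other possible pole is at $x=t$.
\end{proof}

\subsection{Families in which only simple branch points vary}\label{ss:Simple}

We keep the notation of \Cref{ss:Derivatives}.

\begin{proposition}\label{PropKey}
Suppose that every branch point of $\pi$ is simple or frozen, and let $m$ be the number of simple branch points. Then
\[
\dim Z\leq r\chi(L)+\frac{m}{2}+h^1(L)\dim X^{\Gamma}.
\]
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of closed points of $C_F$ above which some $\xi s$ has a pole. By \Cref{LemmaRegular} (2) it consists of moving simple branch points, so $|\Sigma|\leq m$. For $v\in \Sigma$ let $\beta_v$ and $n_v$ be as in \Cref{LemmaSimple}. Choose $t\in k$ such that $n_v(t)\neq 0$ for all $v\in \Sigma$, and such that the fibre $D=x^{-1}(t)$ is reduced and contains no branch point of $\pi$. This excludes only finitely many values of $t$. The divisor $D$ is the zero scheme of $\omega=\omega(t)$, and it consists of $2\chi(L)$ constant points.

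For each $Q\in D$ choose a trivialization of the fibre of $L$ at $Q$, and a point $y_Q\in Y(F)$ above $Q$. Such a point exists because $\pi$ is \'etale over $Q$ and $F$ is separably closed. Since $\omega$ has a simple zero at $Q$, there is $c_Q\in k^{\times}$ such that
\[
\Res_Q\frac{\langle \xi s,\xi's\rangle}{\omega}=c_Q\,\big\langle (\xi s)(y_Q),(\xi's)(y_Q)\big\rangle
\]
for all $\xi$ and $\xi'$. Consider the $F$-vector space
\[
N=\bigoplus_{Q\in D}(\ft\otimes F)\ \oplus\ \bigoplus_{v\in \Sigma}F.
\]
We endow it with the orthogonal sum of the forms $c_Q\langle-,-\rangle$ and of the forms $(b,b')\mapsto n_v(t)bb'$. By \ref{G2} and the choice of $t$, this symmetric form is nondegenerate. We have an $F$-linear map
\[
\epsilon\colon \Der_k(F)\to N,\qquad \xi\mapsto \Big(\big((\xi s)(y_Q)\big)_{Q\in D},\ \big(\xi(\beta_v)\big)_{v\in \Sigma}\Big).
\]
The $1$-form $\langle \xi s,\xi's\rangle/\omega$ is regular outside $D\cup \Sigma$, and by \Cref{LemmaSimple} (2) the sum of its residues is the pairing of $\epsilon(\xi)$ with $\epsilon(\xi')$. By the residue theorem the image of $\epsilon$ is totally isotropic. Therefore
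\begin{equation}\label{eqImage}
\dim \operatorname{im}\epsilon\leq \tfrac12\dim N=r\chi(L)+\tfrac12|\Sigma|.
\end{equation}

It remains to bound the kernel. Suppose that $\epsilon(\xi)=0$. By \Cref{LemmaSimple} (1) the section $\xi s$ is regular on all of $Y$. It is $\Gamma$-invariant and vanishes at the points $y_Q$, so it vanishes on the reduced divisor $\pi^*D$. Thus
\[
\xi s/\omega\in H^0\big(Y,\ft\otimes \pi^*(K\otimes L^{-1})\big)^{\Gamma}.
\]
If $\deg L>2g-2$ this space is zero. If $L=K$ it is $\ft^{\Gamma}\otimes F$ by \Cref{RemarkBaseChange}. By \Cref{LemmaRegular} (1) and \Cref{LemmaInvariants}, in both cases
\[
\dim\ker\epsilon\leq h^1(L)\dim X^{\Gamma}.
\]
Adding this to \eqref{eqImage} proves the proposition.
\end{proof}

\subsection{Arbitrary families}\label{ss:General}

\begin{theorem}\label{TheoMain}
Let $G$ be as in \Cref{ConventionGroup} and $L$ as in \eqref{eqHypL}. Let $Z\subset \cA^{\heartsuit}$ be an irreducible subvariety with geometric generic point $a$. Then
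\begin{equation}\label{eqMain}
\dim Z\leq r\chi(L)+\tfrac12\Art(a)+h^1(L)\dim X^{\Gamma_a}.
\end{equation}
Consequently,
\[
\codim_{\cA}Z\geq \delta(a)-h^1(L)\big(\dim X^{\Gamma_a}-\dim X^W\big).
\]
\end{theorem}
\begin{proof}
Let $\Omega$ be an algebraic closure of $k(Z)$, and let $\overline{Y}\to C_{\Omega}$ be the cover attached to $a$. Let $m$ be the number of its simple branch points, and let $B\subset C(\Omega)$ be the set of the other branch points, so that
\[
\Art(a)=m+\sum_{b\in B}\Art_b(a).
\]
A point $b\in B$ is rational over an algebraically closed field $k_b\subset \Omega$ of transcendence degree at most $1$ over $k$. Choose a uniformizer $z_b\in k_b(C)$ at $b$. By \Cref{PropLocalModuli}, the extension of $\Omega((z_b))$ given by $\overline{Y}$ is defined over a field $k_b'$ of transcendence degree at most $\frac12\Art_b(a)-1$ over $k$. Let $k_1\subset \Omega$ be the algebraic closure of the compositum of $k$ with all the $k_b$ and $k_b'$. Then
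\begin{equation}\label{eqTrdeg}
\trdeg(k_1/k)\leq \tfrac12\sum_{b\in B}\Art_b(a).
\end{equation}

We now take $k_1$ as ground field. Let $Z_1$ be the closure in $\cA^{\heartsuit}_{k_1}$ of the image of $a$. Its function field is the compositum of $k_1$ and $k(Z)$ in $\Omega$. Hence $\dim Z_1=\dim Z-\trdeg(k_1/k)$, and $a$ is a geometric generic point of $Z_1$. By the choice of $k_1$, all the points of $B$ are frozen for $Z_1$. \Cref{PropKey}, applied over $k_1$, gives
\[
\dim Z_1\leq r\chi(L)+\frac{m}{2}+h^1(L)\dim X^{\Gamma_a}.
\]
Together with \eqref{eqTrdeg} this proves \eqref{eqMain}. The second inequality follows by subtracting \eqref{eqMain} from \eqref{eqDimBase} and using \eqref{eqDelta}.
\end{proof}

\begin{remark}
Let $L=K$. By the Grothendieck--Ogg--Shafarevich formula, the right hand side of \eqref{eqMain} is the dimension of the group $(\operatorname{Jac}(\overline{Y})\otimes X_*(T))^{\Gamma_a}$. So $\dim Z$ is at most the dimension of the generalized Prym variety of the normalized cameral curve. This is the bound that the symplectic form gives in characteristic zero.
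\end{remark}

\begin{remark}\label{RemarkQuasiSplit}
Let $\Theta$ be a finite group of pinned automorphisms of $G$, of order prime to $p$. Suppose that the form of \ref{G2} can be chosen $\Theta$-invariant. This is automatic if $p\nmid |W|$: filter $X_*(T)/p$ by the Jordan decomposition at $p$ of a positive definite invariant form, and apply Maschke's theorem. Then \Cref{TheoMain} holds for the twist of $G$ by any $\Theta$-torsor over $C$, with $\Gamma_a\subset W\rtimes\Theta$ and with $X^{W\rtimes \Theta}$ in place of $X^W$.

Indeed, we may choose the $f_i$ so that they span a $\Theta$-stable subspace. Then $\cA=\bigoplus_dH^0(C,\mathcal{E}_d\otimes L^d)$, where the vector bundles $\mathcal{E}_d$ have degree zero and $\mathcal{E}_1$ has a trivial summand of rank $\dim X^{W\rtimes\Theta}$. This gives the analogue of \eqref{eqDimBase}. The cameral curve, formed over the $\Theta$-torsor, is generically a $W\rtimes\Theta$-torsor over $C$. Its inertia groups lie in $W$, so the local arguments do not change. Finally, \Cref{LemmaInvariants} extends to $\Gamma\subset W\rtimes\Theta$: apply it to $\Gamma\cap W$, and take invariants under the quotient, which has order prime to $p$.
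\end{remark}

\subsection{Application: spectral curves of arbitrary rank}\label{ss:Spectral}

Let $G=\GL_n$ with $n\geq 1$ arbitrary. A point $a$ of $\cA=\bigoplus_{i=1}^nH^0(C,L^i)$ defines a \textit{spectral curve} $S_a$ of degree $n$ over $C$ in the total space of $L$ \cite{BNR89}. It lies in $\cA^{\heartsuit}$ if and only if $S_a$ is generically \'etale over $C$. By the geometric genus of a reduced curve we mean the sum of the genera of the components of its normalization.

\begin{corollary}\label{CoroSeveri}
Let $Z\subset \cA$ be an irreducible subvariety with geometric generic point $a$. Suppose that $S_a$ is generically \'etale over $C$, and let $\widetilde{S}_a$ be its normalization.
\begin{enumerate}
\item If $L=K$, then $\dim Z$ is at most the geometric genus of $S_a$.
\item If $\deg L>2g-2$, or if $S_a$ is irreducible, then $\codim_{\cA}Z\geq \operatorname{length}(\cO_{\widetilde{S}_a}/\cO_{S_a})$.
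\end{enumerate}
\end{corollary}
\begin{proof}
Here $X=\Q^n$ is the permutation representation. So $\dim X^{\Gamma_a}$ is the number $\nu$ of components of $\widetilde{S}_a$, and $\Art(a)$ is the degree of the different of $\widetilde{S}_a$ over $C$. By the Riemann--Hurwitz formula the geometric genus of $S_a$ is $n(g-1)+\frac12\Art(a)+\nu$, so (1) is \eqref{eqMain}. The discriminant of $S_a$ over $C$ has degree $n(n-1)\deg L$, and this exceeds $\Art(a)$ by twice the length in (2). That length is therefore $\delta(a)$, and (2) follows from \Cref{TheoMain}.
\end{proof}

Let $U\subset \cA^{\heartsuit}$ be the open subset over which the spectral curve is geometrically integral, and suppose that it is nonempty. Let $f\colon \mathcal{M}\to U$ be the moduli space of torsion-free sheaves of rank one and of a fixed degree on the spectral curves. By \cite{BNR89} this is the restriction to $U$ of the Hitchin fibration.

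\begin{corollary}\label{CoroSupport}
Let $k=\overline{\mathbb{F}}_p$ and let $\ell\neq p$ be a prime. Every simple perverse constituent of $Rf_*\overline{\Q}_{\ell}$ has support $U$.
\end{corollary}
\begin{proof}
We use Ng\^o's support theorem in the following form \cite[\S 7.2]{Ngo10}, \cite{Ngo11}. Let $f\colon \mathcal{M}\to U$ be a projective morphism with smooth source, whose fibres are irreducible of dimension $d$. Let $\mathcal{P}\to U$ be a smooth commutative group scheme with connected fibres of dimension $d$, acting on $\mathcal{M}$ with affine stabilizers. If $\mathcal{P}$ is $\delta$-regular and its Tate module is polarizable, then the conclusion of the corollary holds.

We take for $\mathcal{P}$ the relative Jacobian of the spectral curves, so that $d=n(g-1)+1+\binom{n}{2}\deg L$. The fibres of $f$ are irreducible of dimension $d$ because the curves are integral and locally planar \cite{AIK77}. A line bundle that fixes a torsion-free sheaf of rank one becomes trivial on the normalization, so the stabilizers are affine. The Weil pairing polarizes the Tate module \cite[\S 4.12]{Ngo10}. The Higgs bundles in question are stable, so by Serre duality and Riemann--Roch the tangent spaces of $\mathcal{M}$ have dimension $n^2\deg L+1+h^1(L)$. This equals $\dim \cA+d$, which is the dimension of the irreducible scheme $\mathcal{M}$. Hence $\mathcal{M}$ is smooth. Finally, the affine part of $\mathcal{P}_a$ has dimension $\operatorname{length}(\cO_{\widetilde{S}_a}/\cO_{S_a})$, so $\mathcal{P}$ is $\delta$-regular by \Cref{CoroSeveri} (2).
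\end{proof}

\begin{remark}
The restriction to $\cA^{\heartsuit}$ is part of the setting of \cite{Ngo10}, and it is needed. Let $n=p$ and $L=K$, and consider the spectral curves $y^p=a_p$, where $a_p\in H^0(C,K^p)$ is not a $p$-th power. They are integral and purely inseparable over $C$, so they have geometric genus $g$. They form a family of dimension $(2p-1)(g-1)>g$.
\end{remark}

\end{document}
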